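\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\inj}{\hookrightarrow}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{A moving lemma for cycles with arbitrary modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

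\begin{abstract}
We prove the moving lemma for higher Chow groups with modulus of a $d$-dimensional quasi-projective scheme in every codimension $q\ge d$. The modulus divisor is arbitrary, no sheafification is needed, and smoothness is required only along the subsets to be met properly. The range $q\ge d$ is optimal, and it contains every nonzero complex covered by the theorem of Krishna and Park on very ample moduli. For a big modulus on a projective variety, we determine exactly the codimensions in which the moving lemma holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

A moving lemma says that the cycles in good position suffice to compute the homology of a cycle complex. For higher Chow groups it is due to Bloch \cite{Bl-1}, \cite{Bl-2} (see also \cite{Levine}). For the complex $z^q(X|D,\bullet)$ of cycles with modulus \cite{BS}, the classical proof meets an obstacle. It replaces a cycle by the residual cycle of a linear projection, and the latter need not satisfy the modulus condition unless $D$ comes from the target of the projection.

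Krishna and Park overcame this for the additive higher Chow groups of smooth projective schemes \cite{KP-add}, and for projective schemes with a very ample modulus \cite{KP}. They also explained why projections are not available for a general modulus \cite[\S 5.3]{KP}. Kai \cite{Kai} treated all pairs with $X\setminus D$ smooth after Nisnevich sheafification. Without sheafification, he treated affine spaces and the additive higher Chow groups of smooth affine schemes. Moving lemmas for the single group $\CH_0(X|D)$ appear in \cite{GK} and \cite{GKR}, and moving lemmas of other kinds in \cite{KM}, \cite{KP-rel} and \cite{Miy}.

\subsection{Main results}
Our purpose is to prove a global moving lemma, in all homological degrees, with no hypothesis on the modulus. The definitions are given in \S\ref{sec:Recall}.

\begin{thm}\label{thm:Main}
Let $X$ be an equidimensional quasi-projective scheme of dimension $d\ge1$ over a field $k$, and let $D\subset X$ be any effective Cartier divisor. Let $\sW$ be a finite collection of locally closed subsets of $X$ such that $X$ is smooth over $k$ at the points of $W\setminus D$ for each $W\in\sW$. Then the inclusion
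\[
z^q_{\sW}(X|D,\bullet)\inj z^q(X|D,\bullet)
\]
is a quasi-isomorphism for every $q\ge d$.
\end{thm}

If $X$ is projective and $D$ is ample, both complexes are zero for $q<d$ \cite[\S 5.2]{KP}. Theorem~\ref{thm:Main} therefore contains \cite[Theorem~1.1]{KP}, and removes from it both the projectivity of $X$ and the positivity of $D$.

When $X\setminus D$ is smooth, we say that \emph{the moving lemma holds for $(X,D)$ in codimension $q$} if the above inclusion is a quasi-isomorphism for every $\sW$. For $q\le0$ the two complexes are equal. The next result settles the remaining codimensions for all big moduli.

\begin{thm}\label{thm:Big}
Let $X$ be an integral projective scheme of dimension $d$ over $k$, and let $D$ be an effective Cartier divisor with $X\setminus D$ smooth. Let $0<q<d$. If $X\setminus D$ contains no complete subvariety of dimension $d-q$, then the moving lemma holds for $(X,D)$ in codimension $q$. If $D$ is big, the converse is also true.
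\end{thm}

In particular, the moving lemma holds in every codimension when $X$ is projective and $X\setminus D$ is smooth and affine, whatever the multiplicities of $D$. We also see that the range in Theorem~\ref{thm:Main} cannot be enlarged.

\begin{cor}\label{cor:Range}
Let $k$ be a field and let $d,q\ge1$. The moving lemma holds in codimension $q$ for all quasi-projective pairs $(X,D)$ of dimension $d$ over $k$ with $X\setminus D$ smooth if and only if $q\ge d$.
\end{cor}

\subsection{Outline of proofs}
We use neither linear projections nor a group action. Given a cycle $\alpha$ on $X\times\square^n$, we draw a generic curve in $X$ through each of its points. These curves run into $D$. To repair this, we change the cube coordinates on the total space of the family, so that they acquire high poles over $D$ and stay the same along $\alpha$.

The change is made on the coefficients of a polynomial whose roots are affine functions of the cube coordinates. In these coefficients the faces lie on hyperplanes, and the modulus condition follows once $n+1$ sections of a line bundle have no common zero on the boundary of the family. The boundary has dimension at most $n+d-q$, and this is where $q\ge d$ is used. We carry out the construction in \S\ref{sec:Homotopy}. In \S\ref{sec:ML} we show that it lowers the excess of intersection with $\sW$. The applications are in \S\ref{sec:Appl}.

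Several ingredients have a history. The induction on the excess and the use of generic parameters come from \cite{Bl-1} and \cite{Levine}. Changing the cube coordinates by functions on the variety goes back to Suslin's moving lemma (see \cite{KM}). The observation that a displacement which is small enough near $D$ preserves the modulus underlies Kai's translation with modulus \cite{Kai}.

\section{Recollection of cycles with modulus}\label{sec:Recall}

In this section we recall the cycle complex and make the standard reductions. We fix $X$, $D$, $\sW$ and $q$, and we put $s=d-q$.

\subsection{Notations}
Every scheme is of finite type over a specified extension of $k$. The dimension $\dim p$ of a point is the transcendence degree of its residue field over that ground field. We put $\square=\A^1\subset\ov\square=\P^1$ and $F^\infty_n=\sum_i\{y_i=\infty\}\subset\ov\square^n$. The faces of $\square^n$ are the intersections of divisors $\{y_i=\epsilon\}$ with $\epsilon\in\{0,1\}$, including $\square^n$ itself.

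We intersect cycles with Cartier divisors only when the intersections are proper. These operations then commute with each other and with flat pull-back, and they satisfy the projection formula, all at the level of cycles \cite[Proposition~2.3, Theorem~2.4]{Fulton}.

If a sheaf on a $k'$-scheme is generated by global sections $s_1,\dots,s_N$, its \emph{generic section} is $\sum a_is_i$. It is defined over the purely transcendental extension $k'(a_1,\dots,a_N)$, and we call the $a_i$ its coefficients. All our general position arguments rest on the following count.

\begin{lem}\label{lem:count}
Let $K=k'(a_1,\dots,a_N)$ be purely transcendental over $k'$, let $S$ be a $k'$-scheme, and let $\eta\in S_K$ lie over $b\in S$. Then
\[
\dim\eta=\dim b-\bigl(N-{\rm tr.deg}_{k'(b)}K(\eta)\bigr).
\]
In particular $\dim\eta\le\dim b$, with equality exactly when the $a_i$ are algebraically independent over $k'(b)$. If the $a_i$ satisfy in $K(\eta)$ a system of affine linear equations of rank $l$ over $k'(b)$, then $\dim\eta\le\dim b-l$.
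\end{lem}

\begin{proof}
The field $K(\eta)$ is generated by $k'(b)$ and the $a_i$. Compute its transcendence degree over $k'$ through $K$ and through $k'(b)$.
\end{proof}

A \emph{valued point} of a scheme is a point with values in the fraction field of a discrete valuation ring $R$ containing the ground field. We write $v$ for the valuation. For an $R$-point and an effective Cartier divisor $A$, we let $v(A)\in\Z_{\ge0}\cup\{\infty\}$ be the valuation of a local equation. For a vector $z=(z_1,\dots,z_l)$ over the fraction field, we put
\[
\pol(z)=\max\{0,-v(z_1),\dots,-v(z_l)\}.
\]

\subsection{Cycles with modulus}

\begin{defn}[\cite{BS}]
Let $V\subset X\times\square^n$ be an integral closed subscheme not contained in $D\times\square^n$. Let $\ov V^N$ be the normalization of its closure in $X\times\ov\square^n$. We say that $V$ \emph{has modulus $D$} if the pull-backs of $D$ and $F_n^\infty$ to $\ov V^N$ satisfy $D\le F^\infty_n$. The group $\un z^q(X|D,n)$ is freely generated by those $V$ of dimension $s+n$ which have modulus $D$ and meet $X\times F$ properly for every face $F$. The subgroup $\un z^q_{\sW}(X|D,n)$ is generated by those which also meet every irreducible component of $W\times F$ properly, for all $W\in\sW$ and all $F$.
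\end{defn}

These groups form cubical abelian groups with face maps $\partial_i^\epsilon$. Their quotients by the degenerate cycles, with the differential $\partial=\sum_i(-1)^i(\partial_i^0-\partial_i^1)$, are $z^q(X|D,\bullet)$ and $z^q_{\sW}(X|D,\bullet)$. The homology of the former is $\CH^q(X|D,\bullet)$. A cycle with modulus $D$ does not meet $D\times\square^n$.

\begin{lem}\label{lem:val}
If $V$ has modulus $D$, then every valued point $(x,y)$ of $V$ with $x\in X(R)$ satisfies
\[
v(x^*D)\le\pol(y_1)+\dots+\pol(y_n).
\]
Conversely, an integral closed subscheme $V\not\subset D\times\square^n$ has modulus $D$ if this holds for all such valued points over its generic point.
\end{lem}

\begin{proof}
The right side is $v(y^*F_n^\infty)$. After a finite extension of the valued field, the point lifts to $\ov V^N$. It extends to the valuation ring because $\ov V^N$ is proper over $X$. This gives the inequality. For the converse, use the local rings of $\ov V^N$ of dimension one.
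\end{proof}

\subsection{A filtration}
Let $U$ be the smooth locus of $X\setminus D$. Replacing each $W$ by the components of $W\setminus D$, we assume that the members of $\sW$ are irreducible and lie in $U$. For $x\in X$, let $c(x)$ be the largest codimension of a member of $\sW$ containing $x$, and let $c(x)=0$ if there is none. Then
\begin{equation}\label{eqn:c}
\dim x\le d-c(x),\qquad\text{and}\qquad c=0\ \text{ outside }U.
\end{equation}
For a field extension $K/k$, we define $c$ on $X_K$ by composing with $X_K\to X$.

Let $p$ be a point of a scheme equipped with a morphism to $\square^n$. Let $r(p)$ be the number of cube coordinates which equal $0$ or $1$ at $p$. We define the \emph{slack} of $p$ by
\[
\slk(p)=s+n-r(p)-\dim p.
\]
It is unchanged by the inclusion of a face. The image of $p$ under a morphism over $\square^n$ has slack at least $\slk(p)$. By Lemma~\ref{lem:count}, so does any point above $p$ after a purely transcendental base change.

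For $j\ge0$, let $\un z^{(j)}(n)\subset\un z^q(X|D,n)$ consist of the cycles such that
\[
\slk(p)\ge\min\{c(x),j\}\quad\text{for every point $p=(x,y)$ of the support.}
\]
The face condition says that the slack is nonnegative on the support. We thus have a chain of cubical subgroups from $\un z^{(0)}=\un z^q(X|D,\bullet)$ down to $\un z^{(d)}=\un z^q_{\sW}(X|D,\bullet)$. We write $\un z_K^{(j)}$ for the corresponding groups over $K$.

The next two lemmas are the usual normalization and spreading arguments (compare \cite{Bl-1}, \cite{KP-aff}).

\begin{lem}\label{lem:normal}
Every homology class of the nondegenerate complex of $\un z^{(j)}/\un z^{(j+1)}$ is represented by a cycle $\alpha\in\un z^{(j)}(n)$ all of whose faces $\partial_i^\epsilon\alpha$ lie in $\un z^{(j+1)}(n-1)$.
\end{lem}

\begin{proof}
Let $\mu_i:\square^{n+1}\to\square^n$ replace $(y_i,y_{i+1})$ by $y_iy_{i+1}$. It maps each face flatly onto a face, and $\pol(y_iy_{i+1})\le\pol(y_i)+\pol(y_{i+1})$. Hence $\mu_i^*$ preserves every $\un z^{(j)}$.

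The nondegenerate complex of $A=\un z^{(j)}/\un z^{(j+1)}$ is isomorphic to the subcomplex $A^0(n)=\bigcap_i\ker\partial_i^0$ \cite[Lemma~1.2]{KL}. Since $0\cdot y=0$, the maps $\mu_i^*$ preserve $A^0$. Since $\square$ is a monoid with unit $1$, the maps $\partial_i^1$ and $\mu_i^*$ make $A^0$ an augmented simplicial abelian group, with $A^0(n)$ in degree $n-1$. By the normalization theorem \cite[Theorem~8.3.8]{Weibel}, every class is represented by an element of $A^0$ killed by all the $\partial_i^1$.
\end{proof}

\begin{lem}\label{lem:spread}
Let $K/k$ be finitely generated and purely transcendental, and let $\alpha\in\un z^{(j)}(n)$. If $\alpha_K=\partial\beta+\gamma$ with $\beta\in\un z_K^{(j)}(n+1)$ and $\gamma\in\un z_K^{(j+1)}(n)$, then $\alpha$ has such an expression over $k$.
\end{lem}

\begin{proof}
Write $K=k(S)$ with $S$ open in an affine space, and extend $\beta$ and $\gamma$ over $S$ by taking closures. After shrinking $S$, the identity holds over $S$, and the intersections of the supports with all $X\times F$ and $W\times F$ are flat over $S$. We may also assume that the components have modulus $D\times S$, because the negative part of the divisor $F^\infty-D$ on each normalization misses the generic fiber.

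Now restrict to a closed point $a\in S$ and push forward to $k$. The dimension bounds persist by flatness, and the modulus persists by Lemma~\ref{lem:val}. We obtain the required expression for $[k(a):k]\,\alpha$. These degrees have greatest common divisor one. Indeed, $S$ has a rational point if $k$ is infinite, and it has a point over every sufficiently large finite extension if $k$ is finite.
\end{proof}

\section{Construction of the homotopy variety}\label{sec:Homotopy}

In this section and the next, we assume that $s\le0$. We fix a cycle $\alpha\in\un z^{(j)}(n)$ with support $Z$, and we put $I=\{1,\dots,n\}\times\{0,1\}$. The construction makes four generic choices, which give purely transcendental extensions $k\subset k_1\subset k_2\subset k_3\subset K$.

\subsection{A family of curves}
Choose a projective scheme $\ov X$ containing $X$ as an open subscheme. Let $\ov P$ be the blow-up of $\ov X\times\ov X$ along the diagonal, with exceptional divisor $\ov E$ and projections $x,x':\ov P\to\ov X$. Let $P$ be the part over $U\times U$. The map $x:P\to U$ is smooth of relative dimension $d$, and $\ov E\cap P$ is a $\P^{d-1}$-bundle over $U$.

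The line bundle $\sO(1,1)(-\ov E)$ is globally generated, since the diagonal is cut out by forms of bidegree $(1,1)$. It restricts to $\sO(1)$ on the fibers $\P^{d-1}$. Let $G_1,\dots,G_{d-1}$ be the divisors of $d-1$ independent generic sections, and let $k_1$ be generated by their coefficients. With $Z_U=Z\cap(U\times\square^n)$, we define
\[
B=\bigl((Z_U\times_{U,x}P)_{k_1}\cap G_1\cap\dots\cap G_{d-1}\bigr)_{\rm red}.
\]
This is a closed subscheme of $(P\times\square^n)_{k_1}$. It carries the maps $x,x',y$ and $\pi=(x,y)$. Let $E\subset B$ be the pull-back of $\ov E$, so that $x=x'$ on $E$.

For a cycle $\gamma$ on $Z$, let $B(\gamma)$ be the cycle on $B$ obtained by pulling $\gamma|_U$ back to $(Z_U\times_UP)_{k_1}$ and intersecting with $G_1,\dots,G_{d-1}$.

\begin{lem}\label{lem:B}
Let $b\in B$ have image $p\in Z$.
\begin{enumerate}
\item If $b\notin E$, then $\dim b\le\dim p+1-c(x'(b))$.
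\item If $b\in E$, then $\dim b\le\dim p$.
\item The scheme $B$ has pure dimension $s+n+1$. The subschemes $E$ and $\{y_i=\epsilon\}$ are Cartier divisors on it, and $\pi_*(E\cdot B(\alpha))=(\alpha|_U)_{k_1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The image of $b$ in $Z_U\times_UP$ has dimension at most $\dim p+d-c(x'(b))$ in case (1), by \eqref{eqn:c}. In case (2) it has dimension at most $\dim p+d-1$. The $G_i$ impose $d-1$ independent linear equations on their coefficients, so Lemma~\ref{lem:count} gives (1) and (2).

Every component of $B$ has dimension at least $s+n+1$. By (1) and (2) equality holds, while $E$ and $\{y_i=\epsilon\}$ have dimension at most $s+n$. As $B$ is reduced, they are Cartier divisors. For the last formula, intersect with $\ov E$ first, and note that $d-1$ generic hyperplanes of $\P^{d-1}$ meet in one reduced rational point.
\end{proof}

\subsection{A compactification}
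We now construct the divisor $M$ along which the new coordinates will have poles.

\begin{prop}\label{prop:model}
There is a reduced projective $k_1$-scheme $\ov B$, containing $B$ as a dense open subscheme, to which $x,x',y$ extend with values in $\ov X,\ov X,\ov\square^n$. It carries effective Cartier divisors $M$, $E^+$ and $T_\iota$ $(\iota\in I)$ with the following properties.
\begin{enumerate}
\item On $B$ we have $M=0$, $E^+=E$ and $T_{i,\epsilon}=\{y_i=\epsilon\}$. On $\ov B$ we have $T_{i,0}\cap T_{i,1}=\emptyset$.
\item The divisor $M-y^*F_n^\infty$ is effective and disjoint from $E^+$.
\item Every valued point of $B$ with $x'\in X(R)$ satisfies $v(x'^*D)\le v(M)$.
\item Let $b\in\ov B\setminus(B\cup M)$ with $x'(b)\in X$. Then $x=x'$ at $b$, and $(x,y)(b)$ lies over $Z\setminus Z_U$.
\item Put $J(b)=\{\iota\in I\mid b\in T_\iota\}$. Then $\dim b\le s+n+1-|J(b)|$ for $b\in B$, and $\dim b\le s+n-|J(b)|$ for $b\in\ov B\setminus B$.
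\end{enumerate}
\end{prop}

\begin{proof}
We start with the closure of $B$ in $(\ov P\times\ov\square^n)_{k_1}$ and blow up centers disjoint from $B$. At each stage, $B$ is the inverse image of $U\times U\times\square^n$. We use the same letter for a divisor and its pull-backs, and we write $F$ for $y^*F^\infty_n$.

After blowing up the complement of $B$, this complement is the support of an effective Cartier divisor $N$. Replacing $N$ by a multiple, we have $N\ge x'^*D$ on $x'^{-1}(X)$. Next we blow up the intersection of $F+\ov E$ and $2N$. Let $B_1$ be the result and $G$ the exceptional divisor, and put
\[
E^+=F+\ov E-G,\qquad M=F+2N-G.
\]
The divisors $E^+$ and $2N-G$ are effective and disjoint. This gives (2), and the part of (1) about $M$ and $E^+$.

For a valued point as in (3), we have
\[
v(M)=\max\{v(F),\,2v(N)-v(\ov E)\}.
\]
If $v(\ov E)\le v(N)$, then $v(M)\ge v(N)\ge v(x'^*D)$. Otherwise $v(\ov E)>v(x'^*D)$. The $R$-points $x$ and $x'$ agree modulo the equation of $\ov E$, so in this case $x\in X(R)$ and $v(x^*D)=v(x'^*D)$. Lemma~\ref{lem:val}, applied to a component of $Z$, gives $v(x^*D)\le v(F)\le v(M)$. This proves (3).

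Near a point $b$ as in (4), we have $F=0$ and $\ov E\ge G=2N$. Hence $y(b)\in\square^n$ and $x=x'$ at $b$. As $Z$ is closed in $X\times\square^n$, the point $(x,y)(b)$ lies over $Z$. It does not lie over $U$, because $b\notin B$. This proves (4). Properties (2)--(4) survive further blow-ups outside $B$.

It remains to construct the $T_\iota$. For $\iota=(i,\epsilon)$, let $f_\iota$ be a local equation of $\{y_i=\epsilon\}$ on $B_1$, and let $\nu$ be one of $N$. For $J\subset I$, let $\sI_J$ be the saturation of the ideal $(f_\iota)_{\iota\in J}$ with respect to $\nu$. It defines the closure $B_J$ of the subscheme $\{f_\iota=0,\ \iota\in J\}$ of $B$. By Lemma~\ref{lem:B} and the face condition for $Z$, we have
\begin{equation}\label{eqn:BJ}
\dim B_J\le s+n+1-|J|,\qquad \dim(B_J\setminus B)\le s+n-|J|.
\end{equation}
Choose $\lambda\ge1$ such that $\nu^{\lambda-1}\sI_J\subset(f_\iota)_{\iota\in J}$ for all $J$. Let $\ov B$ be the blow-up of $B_1$ along the product of the ideals $(f_\iota,\nu^\lambda)$. Locally over $B_1$, it is a closed subscheme of $B_1\times(\P^1)^I$ with coordinates $\phi_\iota=f_\iota/\nu^\lambda$. We put $T_\iota=\{\phi_\iota=0\}$. Then (1) and the first half of (5) hold.

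Let $b\in\ov B\setminus B$ have image $b_1\in B_1$, and let $J=\{\iota\mid\phi_\iota(b)\ne\infty\}$. This set contains $J(b)$. By the choice of $\lambda$, we have $\sI_J\sO_{\ov B,b}\subset\nu\sO_{\ov B,b}$. Hence $b_1\in B_J\setminus B$. The residue field of $b$ is generated over that of $b_1$ by the $\phi_\iota(b)$ with $\iota\in J\setminus J(b)$. So \eqref{eqn:BJ} gives
\[
\dim b\le(s+n-|J|)+(|J|-|J(b)|),
\]
which completes the proof of (5).
\end{proof}

\subsection{Symmetric coordinates}
Let $k_2$ be obtained from $k_1$ by adjoining indeterminates $a_\iota$ $(\iota\in I)$ and $\ell_1,\dots,\ell_n$. We put
\[
u_i(y)=(1-y_i)a_{i,0}+y_ia_{i,1},\qquad Q_y(u)=\prod_{i=1}^n(u-u_i(y)),\qquad\ell(y)=\sum_{i=1}^n\ell_iy_i.
\]
We regard $\A^{n+1}$ as the space of pairs formed by a monic polynomial of degree $n$ and a scalar. We define
\[
\Psi:\square^{n+1}_{k_2}\to\A^{n+1}_{k_2},\qquad\Psi(y,t)=(Q_y,\ t+\ell(y)).
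\]

\begin{lem}\label{lem:Psi}
\begin{enumerate}
\item The map $\Psi$ is finite and flat. The map $y\mapsto Q_y$ is \'etale where the $u_i(y)$ are distinct.
\item Every valued point satisfies $\pol(\Psi(y,t))\le\sum_i\pol(y_i)+\pol(t)$.
\item The vector $\Psi(y,0)$ is a section of $\sO(F_n^\infty)^{n+1}$ on $\ov\square^n$ with no zero on $F_n^\infty$.
\item Let $S$ be a $k_1$-scheme with a morphism $y:S\to\square^n$. Let $\xi$ be a point of $(S\times\square^{n+1})_{k_2}$ over $b\in S$, and write $(y',t)$ for the coordinates of $\square^{n+1}$. Suppose that $\Psi(y',t)=\Psi(y,0)$ and $y'\ne y$ at $\xi$. Then $\slk(\xi)\ge\slk(b)+1$, where the slack of $\xi$ refers to $(y',t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) expresses standard properties of the elementary symmetric functions. The coordinates of $\Psi$ have degree at most one in each variable, which gives (2) and the first half of (3). In homogeneous coordinates on $\ov\square^n$, the polynomial $Q_y$ is a product of nonzero polynomials of degree at most one. So it is nonzero, and on $F_n^\infty$ its coefficient of $u^n$ vanishes. This proves (3).

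In (4), there is a permutation $\omega$ such that $u_i(y')=u_{\omega(i)}(y)$ at $\xi$ for all $i$, and $t=\ell(y-y')$. Hence $y'$ is defined over the subfield generated by $k_1(b)$ and the $a_\iota$. Moreover, $\xi$ has the same residue field as its image in $S_{k_2}$. For each $i$ with $y'_i\in\{0,1\}$ and $y_{\omega(i)}\notin\{0,1\}$, we get the linear equation
\[
a_{i,y_i'}=(1-y_{\omega(i)})\,a_{\omega(i),0}+y_{\omega(i)}\,a_{\omega(i),1}
\]
over $k_1(b)$. Both unknowns on its right side have nonzero coefficients. At most one of them is the left side of an equation of the system, and the other occurs in this equation only. So the equations are independent. Their number is at least $\#\{i\mid y_i'\in\{0,1\}\}-r(b)$.

If $t\in\{0,1\}$, then $t=\ell(y-y')$ is in addition a nontrivial equation for the $\ell_i$ over the subfield just mentioned. Lemma~\ref{lem:count} now gives $\dim\xi\le\dim b-(r(\xi)-r(b))$, which is the assertion.
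\end{proof}

\subsection{The new cube coordinates}
We view the sections of $\sO^{n+1}$ on $\ov B_{k_2}$ as pairs $(h_1(u),h_2)$, where $h_1$ is a polynomial of degree less than $n$. Let $\sE\subset\sO^{n+1}$ be the coherent subsheaf defined by the conditions
\begin{equation}\label{eqn:E}
h_1(a_\iota)\in\sO(-T_\iota)\qquad\text{for all }\iota\in I.
\end{equation}
For $b\in\ov B$ we have $|J(b)|\le n$, so the evaluations at the $a_\iota$ with $\iota\in J(b)$ are linearly independent. Hence
\begin{equation}\label{eqn:rank}
\sE\to\sO^{n+1}\ \text{ has rank }\ n+1-|J(b)|\ \text{ at every point over }b.
\end{equation}

Choose a line bundle $L$ such that $L(E^+)$ and $\sE\otimes L(M)$ are globally generated. Let $w$ be the generic section of $L(E^+)$, defined over $k_3\supset k_2$. Let $h=(h_1,h_2)$ be the generic section of $\sE\otimes L(M)$, defined over $K\supset k_3$. Let $e$ and $m$ be the canonical sections of $\sO(E^+)$ and $\sO(M)$. Since $M\ge y^*F_n^\infty$, we can regard $z=\Psi(y,0)$ as a section of $\sO(M)^{n+1}$.

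Let $\tau=\tau_1/\tau_0$ be the fiber coordinate on the projective completion of the total space of $L^{-1}$ over $\ov B_{k_3}$. In this $\P^1$-bundle we consider the closed subscheme
\[
\ov C=\{w\tau_1=e\tau_0\}.
\]
If $\eta\in\ov C$ lies over $b\in\ov B$, then
\begin{equation}\label{eqn:eta}
\dim\eta\le\dim b,\qquad\text{and}\qquad\dim\eta\le\dim b-1\ \text{ if }\tau(\eta)=\infty.
\end{equation}
Indeed, if $w(\eta)\ne0$, then $\tau=e/w$. If $w(\eta)=0$, then the image of $\eta$ in $\ov B_{k_3}$ has dimension at most $\dim b-1$ by Lemma~\ref{lem:count}.

\begin{prop}\label{prop:bpf}
The section $m\tau_0$ and the vector $\tau_0z+\tau_1h$ have no common zero on $\ov C_K$.
\end{prop}

\begin{proof}
Suppose there is a common zero, and let $\eta\in\ov C$ and $b\in\ov B$ be its images. If $\tau_1=0$ there, then $b\in E^+\cap M$. Near $b$ we then have $M=y^*F_n^\infty$ by Proposition~\ref{prop:model}(2). So $z$ does not vanish, by Lemma~\ref{lem:Psi}(3), which is a contradiction.

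Thus $\tau_1\ne0$. We have $b\in M$ or $\tau(\eta)=\infty$. In both cases, Proposition~\ref{prop:model}(5) and \eqref{eqn:eta} give
\[
\dim\eta\le s+n-|J(b)|\le n-|J(b)|.
\]
By \eqref{eqn:rank}, the equation $\tau_1h=-\tau_0z$ is a system of rank $n+1-|J(b)|$ for the coefficients of $h$ over $k_3(\eta)$. This contradicts Lemma~\ref{lem:count}.
\end{proof}

We therefore have a morphism $(m\tau_0:\tau_0z+\tau_1h):\ov C_K\to\P^{n+1}_K$. Let $C^+=\{m\tau_0\ne0\}\subset\ov C$, and let $C\subset C^+$ be the part over $B$. Restricting over $\A^{n+1}$, we obtain a proper morphism
\[
\Theta=\Psi(y,0)+\tau h:\ C_K^+\to\A^{n+1}_K.
\]
Every valued point of $C_K^+$ satisfies $\pol(\Theta)\ge v(M)$. We define the homotopy variety by
\begin{equation}\label{eqn:Y}
Y^+=\{\Psi(y',t)=\Psi(y,0)+\tau h\}\subset(C^+\times\square^{n+1})_K,
\end{equation}
and we let $Y\subset Y^+$ be the part over $C$. The map $Y\to C_K$ is finite and flat. The slack of a point of $Y^+$ will always refer to the coordinates $(y',t)$.

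\begin{prop}\label{prop:modulus}
The map $\rho=(x',y',t):Y^+\to(\ov X\times\square^{n+1})_K$ is proper, and $Y$ is the inverse image of $(U\times\square^{n+1})_K$. The closure in $(X\times\square^{n+1})_K$ of any point of $\rho(Y)$ has modulus $D_K$.
\end{prop}

\begin{proof}
The scheme $Y^+$ is proper over $\square^{n+1}_K$ because $\Theta$ is proper. The second assertion follows from Proposition~\ref{prop:model}(4). A valued point of $\rho(Y)$ lifts to $Y$ after a finite extension. If $x'\in X(R)$, then Proposition~\ref{prop:model}(3) and Lemma~\ref{lem:Psi}(2) give
\[
v(x'^*D)\le v(M)\le\pol(\Theta)=\pol(\Psi(y',t))\le\sum_i\pol(y_i')+\pol(t).
\]
We conclude by Lemma~\ref{lem:val}.
\end{proof}

\section{Moving lemma for quasi-projective schemes}\label{sec:ML}

We now study the faces of $Y$. The subscheme $\{\tau=0\}$ of $C$ is $E_{k_3}$. Hence the equations $\tau=0$, $y'=y$, $t=0$ define a closed immersion $\sigma:E_K\to Y$.

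For $\xi\in Y$, we write $b\in B$ and $p\in Z$ for its images. We call $\xi$ \emph{principal} if $\xi\in\sigma(E_K)$ and $\dim\xi=\dim p$. The next lemma shows that every other point is in better position than $\alpha$.

\begin{lem}\label{lem:slack}
\begin{enumerate}
\item If $\xi\in Y$ is principal, then $x'=x$ at $\xi$ and $\slk(\xi)=\slk(p)$.
\item If $\xi\in Y$ is not principal, then $\slk(\xi)\ge\min\{c(x'(\xi)),j+1\}$.
\item Every point of $\rho(Y^+)$ over $X\setminus U$ has nonnegative slack.
\end{enumerate}
\end{lem}

\begin{proof}
We first consider any $\xi\in Y^+$ with $\tau(\xi)\ne0$. Let $\eta\in C^+$ and $b\in\ov B$ be its images. The image of $\xi$ in the $k_3$-scheme $C^+\times\square^{n+1}$ has dimension at most $\dim\eta+n+1-r(\xi)$. Over its residue field, \eqref{eqn:Y} is a system of rank $n+1-|J(b)|$ for the coefficients of $h$. Lemma~\ref{lem:count} and \eqref{eqn:eta} give
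\begin{equation}\label{eqn:slack}
\slk(\xi)\ge s+n+1-|J(b)|-\dim b.
\end{equation}

Now let $\xi\in Y\setminus\sigma(E_K)$. We claim that $\slk(\xi)\ge\slk(b)+1$. If $\tau(\xi)\neq0$, this is \eqref{eqn:slack}, because $|J(b)|=r(b)$ on $B$. If $\tau(\xi)=0$, then $y'\ne y$ at $\xi$, and the claim follows from Lemma~\ref{lem:Psi}(4) with $S=E$. We combine the claim with Lemma~\ref{lem:B}. If $b\notin E$, we get $\slk(\xi)\ge\slk(p)+c(x')\ge c(x')$. If $b\in E$, we get $x'=x$ and
\[
\slk(\xi)\ge\slk(p)+1\ge\min\{c(x),j\}+1.
\]

If $\xi\in\sigma(E_K)$, then $x'=x$ and $r(\xi)=r(p)+1$, so that
\[
\slk(\xi)=\slk(p)+\dim p-\dim\xi.
\]
Since $\dim\xi\le\dim b\le\dim p$, this proves (1) and completes the proof of (2).

For (3), let $\xi\in Y^+$ lie over $X\setminus U$. Then $b\notin B$. If $\tau(\xi)\ne0$, we conclude by \eqref{eqn:slack} and Proposition~\ref{prop:model}(5). Suppose that $\tau(\xi)=0$. By Proposition~\ref{prop:model}(4), the point $\rho(\xi)$ is the image of the point $(x,y,y',t)(\xi)$ of $(Z\times\square^{n+1})_K$. If $y'\ne y$, we conclude by Lemma~\ref{lem:Psi}(4) with $S=Z_{k_1}$. If $y'=y$, then $\rho(\xi)\in Z_K\times\{0\}$, and its slack is again nonnegative.
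\end{proof}

\begin{lem}\label{lem:local}
In a neighborhood of a principal point $\xi$, we have the equalities of closed subschemes of $Y$
\[
\{y_i'=\epsilon\}=\{y_i=\epsilon\}\quad\text{for }(i,\epsilon)\in I,\qquad\{t=0\}=\{\tau=0\}=\sigma(E_K).
\]
\end{lem}

\begin{proof}
We have $\dim\xi=\dim b$. By Lemma~\ref{lem:count}, the $a_\iota$, the $\ell_i$ and the coefficients of $w$ and $h$ are algebraically independent over $k_1(b)$. In particular, for $l\ne i$, the value of $u_l(y)$ at $\xi$ differs from $u_i(y)$, $a_{i,0}$ and $a_{i,1}$. We trivialize $L$ near $\xi$. The equations of $Y$ are
\begin{equation}\label{eqn:local}
Q_{y'}=Q_y+\tau h_1,\qquad t=\tau h_2-\ell(y'-y).
\end{equation}

Evaluate the first one at $u=a_{i,\epsilon}$. Near $\xi$, the function $Q_y(a_{i,\epsilon})$ is a unit times $y_i-\epsilon$, and $Q_{y'}(a_{i,\epsilon})$ is a unit times $y_i'-\epsilon$. The function $h_1(a_{i,\epsilon})$ is divisible by $y_i-\epsilon$ by \eqref{eqn:E}, and $\tau(\xi)=0$. Hence $y_i'-\epsilon$ is a unit times $y_i-\epsilon$.

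Next, write $Q_{y'}-Q_y=A(y,y')(y'-y)$ with an $n\times n$ matrix $A$ of polynomials over $k_2$. Then $A(y,y)$ is the Jacobian matrix of $y\mapsto Q_y$, so $A$ is invertible near $\xi$ by Lemma~\ref{lem:Psi}(1). From \eqref{eqn:local} we get
\[
y'-y=\tau A^{-1}h_1,\qquad t=\tau\bigl(h_2-\ell(A^{-1}h_1)\bigr).
\]
The value of the last factor at $\xi$ is a linear form in the coefficients of $h$, defined over the subfield generated by $k_2$ and $k_1(b)$. This form is nonzero, because \eqref{eqn:E} puts no condition on $h_2$. By algebraic independence, the factor is a unit at $\xi$. The remaining equalities follow.
\end{proof}

For a cycle $\gamma$ on $Z$, we define a cycle $Y(\gamma)$ on $Y$ as follows. We pull $B(\gamma)$ back to the total space of $L^{-1}$ over $B_{k_3}$, intersect with the divisor $\{w\tau=e\}$, and take the flat pull-back to $Y$. The intersection is proper because $w$ is generic. The cycle $Y(\gamma)$ has dimension $\dim\gamma+1$ and lies over the support of $\gamma$.

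For $\iota=(i,\epsilon)$, put $\alpha_\iota=\{y_i=\epsilon\}\cdot\alpha$. This is $\partial_i^\epsilon\alpha$ regarded as a cycle on $Z$. Since intersections with divisors commute, we have
\begin{equation}\label{eqn:side}
\{y_i=\epsilon\}\cdot Y(\alpha)=Y(\alpha_\iota).
\end{equation}
For the same reason, $\{\tau=0\}\cdot Y(\alpha)$ is the flat pull-back of $E\cdot B(\alpha)$. By Lemma~\ref{lem:local}, this gives
\begin{equation}\label{eqn:bottom}
\{t=0\}\cdot Y(\alpha)=\sigma_*(E\cdot B(\alpha))_K\quad\text{near every principal point.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
It suffices to show that the nondegenerate complex of $\un z^{(j)}/\un z^{(j+1)}$ is acyclic for each $j$. We represent a homology class by a cycle $\alpha$ as in Lemma~\ref{lem:normal}, and we apply the above construction to $\alpha$.

Let $\beta$ be the closure of the cycle $\rho_*Y(\alpha)$ in $(X\times\square^{n+1})_K$. It has dimension $s+n+1$, and its support lies in $\rho(Y^+)$. By Proposition~\ref{prop:modulus} and Lemma~\ref{lem:slack}, we have $\beta\in\un z_K^{(j)}(n+1)$. The same lemma shows that $Y(\alpha)$ meets the faces of $\square^{n+1}$ properly. We claim that the cycles
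\begin{equation}\label{eqn:faces}
\partial_i^\epsilon\beta\quad(1\le i\le n),\qquad\partial^1_{n+1}\beta,\qquad\partial^0_{n+1}\beta-\alpha_K
\end{equation}
lie in $\un z_K^{(j+1)}(n)$.

They lie in $\un z_K^{(j)}(n)$, and $c=0$ outside $U$. So we need only check the points over $U$. By the projection formula and Lemma~\ref{lem:B}(3), the restrictions of \eqref{eqn:faces} over $U$ are the images under $\rho_*$ of
\[
\{y_i'=\epsilon\}\cdot Y(\alpha),\qquad\{t=1\}\cdot Y(\alpha),\qquad\{t=0\}\cdot Y(\alpha)-\sigma_*(E\cdot B(\alpha))_K.
\]
It is enough to show that $\slk(\xi)\ge\min\{c(x'(\xi)),j+1\}$ for every point $\xi$ in the support of one of these cycles. By Lemma~\ref{lem:slack}(2), we may assume that $\xi$ is principal.

The second cycle contains no principal point, since $t=0$ at such a point. The third contains none by \eqref{eqn:bottom}. Near a principal point, the first cycle agrees with $Y(\alpha_\iota)$, by Lemma~\ref{lem:local} and \eqref{eqn:side}. So if $\xi$ lies in its support, then $p$ lies in the support of $\alpha_\iota$. As $\partial_i^\epsilon\alpha\in\un z^{(j+1)}(n-1)$, the desired bound follows from Lemma~\ref{lem:slack}(1). This proves the claim.

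We conclude that $\partial\beta\equiv(-1)^{n+1}\alpha_K$ modulo $\un z_K^{(j+1)}(n)$. By Lemma~\ref{lem:spread}, the class of $\alpha$ is zero.
\end{proof}

\begin{remk}
The proof uses only that $c$ is constructible and satisfies \eqref{eqn:c}. It therefore applies to the complexes $z^q_{\sW,e}(X|D,\bullet)$ with prescribed excess considered in \cite{KP}. One replaces $\codim W$ by $\max\{\codim W-e(W),0\}$ in the definition of $c$.
\end{remk}

\section{Applications and remarks}\label{sec:Appl}

We record the usual consequence for pull-backs, prove Theorem~\ref{thm:Big}, and examine the hypotheses of Theorem~\ref{thm:Main}.

\subsection{Contravariance}

\begin{cor}
Let $f:X'\to X$ be a morphism of equidimensional quasi-projective $k$-schemes. Let $D\subset X$ be an effective Cartier divisor such that $X\setminus D$ is smooth and $f^*D$ is a Cartier divisor. For $q\ge\dim X$, pulling back cycles in good position defines a map $f^*:z^q(X|D,\bullet)\to z^q(X'|f^*D,\bullet)$ in the derived category of abelian groups.
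\end{cor}

\begin{proof}
We argue as in \cite[\S 5.1]{KP}. Let $\sW$ be a finite partition of $X\setminus D$ into irreducible locally closed subsets over which the fiber dimension of $f$ is constant. For $V\in\un z^q_{\sW}(X|D,n)$, the inverse image of its support meets each $X'\times F$ in codimension at least $q$. Since $X\setminus D$ is smooth, the cycle $f^*V$ is defined and compatible with faces \cite[\S 8.1]{Fulton}. It has modulus $f^*D$ by Lemma~\ref{lem:val}. Now apply Theorem~\ref{thm:Main}.
\end{proof}

\subsection{Big moduli}
We use Kodaira's characterization of big divisors: $D$ is big when a positive multiple of it is linearly equivalent to $A+G$, where $A$ is ample and $G$ is an effective Cartier divisor.

\begin{proof}[Proof of Theorem~\ref{thm:Big}]
Suppose that $V$ is a generator of $\un z^q(X|D,n)$. A nonempty closed fiber of $V\to\square^n$ is complete, has dimension at least $d-q$, and is finite over its image in $X\setminus D$. Cutting this image by hypersurfaces, we find a complete subvariety of $X\setminus D$ of dimension $d-q$. If there is no such subvariety, both complexes are therefore zero. This proves the first assertion.

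Now let $D$ be big, take $A$ and $G$ as above, and let $\sW$ be the set of components of $G$. The generators of $z^q(X|D,0)$ are the complete subvarieties $V\subset X\setminus D$ of dimension $s=d-q>0$. Since $\sO(D)$ is trivial on such a $V$, we have
\[
G\cdot A^{s-1}\cdot V=-A^s\cdot V<0.
\]
Hence $V$ lies in a component of $G$, and does not meet it properly. This shows that $z^q_{\sW}(X|D,0)=0$. On the other hand, if such a $V$ exists, its class in $\CH^q(X|D,0)$ is nonzero, because its image in $\CH_s(X)$ has positive degree with respect to $A$. So the moving lemma fails in codimension $q$.
\end{proof}

\subsection{Sharpness of the hypotheses}

\begin{proof}[Proof of Corollary~\ref{cor:Range}]
For $q\ge d$ we apply Theorem~\ref{thm:Main}. For $0<q<d$, let $X$ be the blow-up of $\P^d_k$ at a rational point, and let $D$ be the inverse image of a hyperplane not containing that point. Then $D$ is big, and $X\setminus D$ contains the exceptional divisor $\P^{d-1}_k$. By Theorem~\ref{thm:Big}, the moving lemma fails in codimension $q$.
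\end{proof}

Smoothness along $\sW$ cannot be dropped either. Let $X$ be the union of two distinct lines in $\P^2_k$, let $D=0$, and let $\sW$ consist of the singular point. The degrees on the two lines define a surjection $H_0(z^1_{\sW}(X|D,\bullet))\to\Z^2$, whereas $\CH_0(X)=\Z$.

In the range $0<q<d$, the validity of the moving lemma thus depends on the pair. Theorem~\ref{thm:Big} decides it when $X$ is projective and $D$ is big. We do not have a criterion in this range for arbitrary pairs.

\begin{thebibliography}{99}

\bibitem{BS} F. Binda, S. Saito, {\sl Relative cycles with moduli and regulator maps\/}, J. Inst. Math. Jussieu, \textbf{18}, (2019), 1233--1293.

\bibitem{Bl-1} S. Bloch, {\sl Algebraic cycles and higher $K$-theory\/}, Adv. Math., \textbf{61}, (1986), 267--304.

\bibitem{Bl-2} S. Bloch, {\sl The moving lemma for higher Chow groups\/}, J. Algebraic Geom., \textbf{3}, (1994), 537--568.

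\bibitem{Fulton} W. Fulton, {\sl Intersection Theory\/}, second edition, Springer-Verlag, Berlin, (1998).

\bibitem{GK} R. Gupta, A. Krishna, {\sl Idele class groups with modulus\/}, arXiv:2101.04609, (2021).

\bibitem{GKR} R. Gupta, A. Krishna, J. Rathore, {\sl A decomposition theorem for $0$-cycles and applications\/}, arXiv:2109.10037, (2021).

\bibitem{Kai} W. Kai, {\sl A moving lemma for algebraic cycles with modulus and contravariance\/}, Int. Math. Res. Not., (2021), 475--522.

\bibitem{KM} W. Kai, H. Miyazaki, {\sl Suslin's moving lemma with modulus\/}, Ann. $K$-Theory, \textbf{3}, (2018), 55--70.

\bibitem{KL} A. Krishna, M. Levine, {\sl Additive higher Chow groups of schemes\/}, J. Reine Angew. Math., \textbf{619}, (2008), 75--140.

\bibitem{KP-add} A. Krishna, J. Park, {\sl Moving lemma for additive higher Chow groups\/}, Algebra \& Number Theory, \textbf{6}, (2012), 293--326.

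\bibitem{KP} A. Krishna, J. Park, {\sl A moving lemma for cycles with very ample modulus\/}, arXiv:1507.05429, (2015).

\bibitem{KP-aff} A. Krishna, J. Park, {\sl On additive higher Chow groups of affine schemes\/}, Doc. Math., \textbf{21}, (2016), 49--89.

\bibitem{KP-rel} A. Krishna, J. Park, {\sl A moving lemma for relative $0$-cycles\/}, Algebra \& Number Theory, \textbf{14}, (2020), 991--1054.

\bibitem{Levine} M. Levine, {\sl Mixed Motives\/}, Mathematical Surveys and Monographs, \textbf{57}, American Mathematical Society, Providence, RI, (1998).

\bibitem{Miy} H. Miyazaki, {\sl Cube invariance of higher Chow groups with modulus\/}, J. Algebraic Geom., \textbf{28}, (2019), 339--390.

\bibitem{Weibel} C. Weibel, {\sl An Introduction to Homological Algebra\/}, Cambridge University Press, Cambridge, (1994).

\end{thebibliography}
\end{document}
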